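\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A self-synchronizing stream cipher based on coupled maps with optimal
key lifetime for a given transmitter memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-synchronizing stream cipher based on a one-way coupled map lattice is
constructed. It synchronizes exactly in finite time, and it is provably secure
beyond the birthday bound if its output function is pseudorandom. Let the
keystream depend on the last $m$ ciphertext bits, let the rate be $R<1$, and let
the transmitter store $S$ bits. The number of words that one key protects at
advantage $\varepsilon$ is shown to be
$\max\{(\varepsilon 2^{m})^{1/2},\min\{2^{m},S\,2^{(1-R)m}\}\}$, up to a factor
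$2^{o(m)}$. A matching attack applies to every cipher with the same resources.
For $S\le 2^{(R-\delta)m}$ the construction and the attack agree up to a
polynomial factor.
\end{abstract}

\maketitle

Synchronization of chaotic systems \cite{PC} has led to many self-synchronizing
stream ciphers (SSSC), in which the ciphertext itself drives the receiver. Wang
and Hu \cite{WH} proposed such a cipher on 32-bit words, placing one-way coupled
logistic maps between a keyed input function and a keyed output function. Their
receiver forgets its initial state only gradually, and neither a synchronization
time nor a security bound is proved. In conventional SSSC
\cite{Maurer,DK,Stanislas} the keystream is an exact function of the last $m$
ciphertext bits, which we call the context. Several dedicated designs have been
broken \cite{JM}, while security proofs exist for cipher feedback (CFB)
\cite{AGPS,FMP}, for the canonical form \cite{DGM} and for a control-theoretic
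design \cite{DM}. The proofs known to us all stop at the birthday bound. After
about $2^{m/2}$ words a context repeats, and so does the keystream. The familiar
way to prevent repetition is a counter \cite{BDJR,ST}. If a fraction $R$ of the
ciphertext carries data and the rest carries a counter, the key lasts for
$2^{(1-R)m}$ words. This gives nothing for $R\ge1/2$.

In this paper we keep the three-part generator of \cite{WH} and go past both
limits. The transmitter, and only the transmitter, keeps a table of $S$ bits and
uses it to steer the ciphertext away from earlier contexts. For $S=2^{\lambda m}$
and a fixed small advantage, the key lifetime is $2^{\nu m+o(m)}$ words with
\begin{equation}
\nu=\max\{1/2,\ \min\{1,\ 1-R+\lambda\}\}. \label{nu}
\end{equation}
We also prove that no SSSC with the same context, rate and memory has a larger
exponent. Theorem~\ref{main} gives the precise statement.

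Two other lines of work are close to ours. Repeat-free codes \cite{EGYM} avoid
repeated windows with little redundancy, but they encode whole sequences and do
not address secrecy or sliding-window decoding. Menuhin and Naor \cite{MN} bound
the unpredictability of a small-memory dealer who deals a complete deck without
repetition. They also describe a dealer who reuses one table on successive parts
of the deck, and our transmitter reuses its table in the same spirit. The
construction here must in addition separate overlapping windows at all offsets.
The attack must handle streams far shorter than the deck, and generators that
only make repetition unlikely.

Throughout, a ciphertext word $c_n$ has $w$ bits ($w=32$ in \cite{WH}), of which
$r$ are spare. A plaintext word $I_n$ has $w-r\ge1$ bits, so $R=1-r/w$. The
context at time $n$ is $(c_{n-\ell},\dots,c_{n-1})$, and $m=w\ell$. Logarithms
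are to base 2.

\section{Encryption transformation}

The transmitter consists of a keystream generator, a spare-bit generator and an
encryption function. The keystream generator is made of an input function, a
lattice of $\ell$ coupled maps, and an output function.

The input function:
\begin{equation}
x_n(0)=P(c_n),
\end{equation}
where $P$ is any permutation of the $w$-bit words.

The one-way coupled maps:
\begin{equation}
x_{n+1}(i)=f_i(x_n(i-1))+g_i(x_n(i-2)) \bmod 2^w,\qquad i=1,\dots,\ell,
\label{lattice}
\end{equation}
where $x_n(-1)=0$, each $f_i$ is a permutation, and the $g_i$ are arbitrary. One
choice is the integer quadratic map $f_i(x)=x(2x+1)+k_i \bmod 2^w$ \cite{Rivest},
with $g_i$ a cyclic bit shift of $f_i$. It is a permutation because
$f_i(x)-f_i(y)=(x-y)(1+2x+2y)$ and the second factor is odd. In contrast with
\cite{WH}, no site is coupled to itself. This triangular form is standard in
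conventional SSSC \cite{DK}.

The output function:
\begin{equation}
z_n=F_K(x_n(1),\dots,x_n(\ell)),
\end{equation}
where $F_K$ is a keyed function from $m$ bits to $w-r$ bits. Any sub-keys used in
$P$, $f_i$ and $g_i$ are independent of $K$.

The encryption function:
\begin{equation}
d_n=I_n\oplus z_n,\qquad c_n=d_n\,|\,s_n,
\end{equation}
where $|$ is concatenation. We call $d_n$ the data part. The $r$ spare bits $s_n$
are computed after $d_n$, by the rule of Sec.~\ref{spare}. The words
$c_0,\dots,c_{\ell-1}$ form a preamble with uniformly random data parts, and $N$
plaintext words are encrypted at times $n=\ell,\dots,\ell+N-1$.

\section{The decryption transformation}

The receiver drives its own copy of the keystream generator with the incoming
words and outputs
\begin{equation}
I'_n=d_n\oplus z'_n .
\end{equation}
It does not interpret the spare bits, and it needs no table and no clock.

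\begin{lemma}\label{sync}
Whatever its initial state, after receiving $c_{n-\ell},\dots,c_{n-1}$ the
lattice is in a state that depends only on these words. The dependence is
one-to-one.
\end{lemma}

\noindent\emph{Proof.} We show by induction on $i$ that $x_n(i)$ is a function of
$c_{n-i},\dots,c_{n-1}$, and a permutation of $c_{n-i}$ when the other words are
fixed. For $i=1$ we have $x_n(1)=f_1(P(c_{n-1}))+g_1(0)$. For $i>1$ apply
Eq.~(\ref{lattice}). Its first term depends on $c_{n-i},\dots,c_{n-2}$ and is a
permutation of $c_{n-i}$. Its second term involves only words later than
$c_{n-i}$. This completes the induction, and $c_{n-1},c_{n-2},\dots$ can be
recovered in turn from $x_n(1),x_n(2),\dots$. $\square$

Thus $I'_n=I_n$ whenever $c_{n-\ell},\dots,c_n$ arrive correctly. A corrupted,
lost or inserted word spoils at most $\ell+1$ outputs.

We shall compare our cipher with all others that have this property. An
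\emph{$(\ell,r,S)$ system} is any keyed cipher of the following kind.
\begin{itemize}
\item The transmitter sends a preamble of at least $\ell$ words, independent of
the plaintext. It then reads one plaintext word and sends one ciphertext word at
each step.
\item It carries at most $S$ bits from one step to the next. The key, the time
$n$, fresh random bits and computation are free.
\item There is a map $D_K$ such that $D_K(c_{n-\ell},\dots,c_n)=I_n$ always.
\end{itemize}
CFB and the canonical SSSC are systems with $r=0$.

Security is left-or-right indistinguishability under chosen plaintext
\cite{BDJR}, in its word-by-word adaptive form \cite{FMP}. At each of $N$ steps
the intruder submits a pair $(I^0_n,I^1_n)$ and sees the next ciphertext word.
Either all the $I^0_n$ or all the $I^1_n$ are encrypted. The advantage $\Adv$ is
the absolute difference between the probabilities that the intruder outputs 1 in
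the two cases.

\section{Spare-bit generator}\label{spare}

The transmitter groups the words into frames, frame $i$ being
$c_{i\ell},\dots,c_{i\ell+\ell-1}$. A \emph{layout} divides the $r\ell$ spare
bits of a frame into constant bits, clock bits, and $b$ fields of $h\ge3$
consecutive bits each. It also specifies a list $\tau_0,\dots,\tau_{E-1}$ of
distinct clock words, in which neighbors differ in exactly one bit, and an
integer $1\le j\le\ell$.

A \emph{pattern} is a string of $r\ell$ bits with the correct constants,
arbitrary field contents, and a clock word from the list. The \emph{support} of a
field consists of the $j$ consecutive words that end with the word in which the
field begins. The layout is \emph{admissible} if:
\begin{itemize}
\item[(A)] a pattern shifted cyclically by $r,2r,\dots,(\ell-1)r$ bits is never a
pattern;
\item[(B)] when the layout is repeated in every frame, any $\ell$ consecutive
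words contain some whole field together with its support.
\end{itemize}

Choose an integer $0\le\beta\le(w-r)j$ and put
\begin{equation}
L=2^h,\qquad p=\lfloor L\,2^{\beta}/6\rfloor .
\end{equation}

The clock: frame $i$ carries the clock word $\tau_{\lfloor i/p\rfloor}$. The $p$
frames that carry $\tau_e$ form epoch $e$.

The fields: each of the $b$ fields has its own table $C$ of $2^\beta$ counters,
initially zero. The \emph{address} $a$ of the field in a given frame consists of
the last $\beta$ data bits of its support. The field is filled with $C[a]$, and
then
\begin{equation}
C[a]\leftarrow C[a]+1 \bmod L .
\end{equation}
The tables are never reset. Supports that reach before time 0 use unsent random
data parts $d_{-\ell},\dots,d_{-1}$.

The transmitter stores the tables, the lattice, the last $\ell$ data parts and
the field being written. This takes at most
\begin{equation}
bh\,2^\beta+2m+h \label{memory}
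\end{equation}
bits. The next lemma gives layouts in which almost all spare bits are clock bits.
It combines a run marker \cite{Gilbert} with the known Gray code for words without
long runs \cite{Vaj}, whose short proof we include.

\begin{lemma}\label{layout}
Let $h=\lceil\log 2m\rceil$ and $j=\ell-h-\lceil\ell/b\rceil$. If $j\ge1$ and
$r\lfloor\ell/b\rfloor\ge2h+4$, there is an admissible layout with these
parameters and with
\[
\log E\ge r\ell-(b+1)(h+2)-1 .
\]
\end{lemma}

\noindent\emph{Proof.} Cut the frame into $b$ rows of $\lfloor\ell/b\rfloor$ or
$\lceil\ell/b\rceil$ words. The spare bits of each row start with a field followed
by a constant 0, and they end with a constant 0. In the first row, the constants
$1^{h+1}0$ come directly after the field and its 0. The remaining
$G=r\ell-(b+1)(h+2)$ bits are clock bits.

As clock words take all $G$-bit words that do not contain $1^{h+1}$. The fraction
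excluded is at most $G2^{-h-1}\le1/4$, so $E\ge2^{G-1}$.

To order these words, let $\mathcal L_0$ contain only the empty word. For $g\ge1$
let $\mathcal L_g$ consist of the blocks $B_0,\dots,B_{\min(h,g)}$. For $i<g$ the
block $B_i$ is $\mathcal L_{g-i-1}$ in reverse order with the prefix $1^i0$, and
$B_g$ is the single word $1^g$. Every allowed word of length $g$ appears once. The
first word of $\mathcal L_g$ is 0 followed by the last word of $\mathcal L_{g-1}$.
Hence, if $u$ is the first word of $\mathcal L_{g-i-1}$, the block $B_i$ ends with
$1^i0u$ and $B_{i+1}$ begins with $1^i1u$. By induction, neighbors in
$\mathcal L_G$ differ in one bit.

Read a pattern cyclically. Every field and every stretch of clock bits has a
constant 0 on both sides. So $1^{h+1}$ occurs exactly once, at a fixed position,
which proves (A).

For (B), consider the words with indices $t-\ell+1,\dots,t$. Let $v$ be the last
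index not exceeding $t-h+1$ at which a row starts. The field of this row ends by
word $v+h-1\le t$. Since $v>t-h+1-\lceil\ell/b\rceil$, its support starts at
$v-j+1\ge t-\ell+1$. $\square$

\section{Security of the system}

Let $\Delta_F$ be the best advantage in distinguishing $F_K$ from a uniformly
random function with $N$ queries, in the time needed to run the intruder and the
cipher.

\begin{theorem}\label{secure}
For an admissible layout and $N\le\ell(pE-1)$,
\begin{equation}
\Adv\le N\,2^{-L}+2\Delta_F . \label{bound}
\end{equation}
If the spare bits are instead uniformly random, then for every $N$,
$\Adv\le N^22^{-m}+2\Delta_F$.
\end{theorem}

The second statement is the usual CFB bound \cite{AGPS,FMP}. It supplies the
first branch of Eq.~(\ref{nu}).

\medskip\noindent\emph{Proof.} Replace $F_K$ by a random function in both
experiments, at a cost of $2\Delta_F$. Define the \emph{ideal stream} by drawing
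all $d_n$ independently and uniformly and applying the spare-bit rule to them. It
does not depend on the plaintext.

If the context at time $n$ is new, then by Lemma~\ref{sync} the random function is
evaluated at a new point. So $z_n$ is uniform and independent of the past and of
$I_n$, and $d_n$ is uniform. Both experiments can therefore be coupled to one
ideal stream until a context repeats. It remains to bound the probability of a
repeated context in the ideal stream.

With random spare bits, all words are independent and uniform. Two contexts,
overlapping or not, are then equal with probability $2^{-m}$, as one sees by
exposing the words in order. A union bound gives the second statement.

Now use the layout. Rotate the words of a context so that each occupies its own
position within a frame. We claim that the spare bits then form a pattern whose
clock word belongs to a frame that the context meets. Indeed, the context meets at
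most two consecutive frames. Their clock words differ in at most one bit, so any
mixture of the two equals one of them.

Suppose that the contexts at times $n'<n$ are equal. Their two patterns are
cyclic shifts of each other, so (A) gives $n\equiv n'\pmod\ell$. The patterns are
then identical, and both contexts meet the same epoch. An epoch has $p\ell$ words,
so $n-n'\le p\ell+\ell-2$. Thus $n-n'=u\ell$ with $1\le u\le p$.

By (B), the context at time $n$ contains a field and its support. Fix such a field
as a function of $n$ alone, and let $i$ be its frame. The context at time $n'$
contains the same field of frame $i-u$, with the same address and the same counter
value. The number of frames among $i-u,\dots,i-1$ in which the field has this
address is therefore a positive multiple of $L$. In particular, at least $L$ of
the (at most) $p$ frames just before frame $i$ have the same address as frame $i$.

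Since $j\le\ell$, the supports of this field in different frames are disjoint, so
its addresses are independent and uniform. The last event thus has probability at
most
\[
\binom{p}{L}2^{-\beta L}\le\Big(\frac{ep}{L2^\beta}\Big)^{L}
\le\Big(\frac e6\Big)^L<2^{-L}.
\]
Summing over the $N$ values of $n$ proves Eq.~(\ref{bound}). $\square$

\section{Collision attack}

We now bound what any transmitter can achieve. The main step is a birthday bound
for sources with limited memory. Its proof starts by fixing the state at some cut
points to obtain independence, a standard device in communication complexity
\cite{BFS}.

\begin{lemma}\label{collision}
A machine has at most $2^S$ states, where $S\ge1$ is an integer, and starts in a
fixed state. At step $t=1,\dots,T$ it draws an output $X_t$ and a new state from a
distribution that depends only on $t$ and its current state. Suppose the outputs
lie in a set of size $Q$, and that always
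\[
\Pr[X_t=x\mid X_1,\dots,X_{t-1}]\le1/A .
\]
If $T\ge180\,SQ/A$, then the probability $\gamma$ that two outputs are equal
satisfies
\begin{equation}
\gamma\ge\frac{T^2}{2(T^2+6Q)} .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Cut the steps into $J$ consecutive segments of length $6S$,
the last possibly shorter. Then $(J-1)S<T/6$. Let $\sigma$ be the list of states
at the $J-1$ cuts. The joint probability of the outputs and $\sigma$ is a product
of one factor per segment, so the segments are independent given $\sigma$. Write
\[
\pi_t(x)=\Pr[X_t=x\mid X_{<t}],\qquad \mu_t(x)=\Pr[X_t=x\mid\sigma,X_{<t}].
\]
By this independence, $\mu_t$ depends only on $\sigma$ and on the earlier outputs
of its own segment.

\emph{Step 1: few outputs become predictable.} Call $t$ \emph{heavy} if
$\mu_t(X_t)>5/A$. In that case $\mu_t(X_t)/\pi_t(X_t)>5$. The function
$\phi(v)=\ln v-1+1/v$ is nonnegative, it increases for $v\ge1$, and
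$\phi(5)>\ln2$. Also
\[
\sum_{x:\,\mu_t(x)>0}\mu_t(x)\,\phi\Big(\frac{\mu_t(x)}{\pi_t(x)}\Big)
\le D(\mu_t\|\pi_t),
\]
where $D$ is relative entropy in nats. The chain rule for mutual information gives
\[
\ln2\sum_t\Pr[t\text{ heavy}]\le\sum_t\Ex D(\mu_t\|\pi_t)
=I(\sigma;X_1,\dots,X_T)\le(J-1)S\ln2 .
\]
So the expected number of heavy steps is at most $T/6$.

\emph{Step 2: many outputs lie where later segments may land.} Let
$\rho_t(x)=\mu_t(x)$ if $\mu_t(x)\le5/A$, and $\rho_t(x)=0$ otherwise. For each
segment $a$ put
\[
W_a(x)=\sum_{t\in\text{segment }a}\rho_t(x)\le\frac{30S}{A},\qquad
V_a(x)=\sum_{a'>a}W_{a'}(x).
\]
Put $\theta=T/(6Q)$. Call a step $t$ of segment $a$ \emph{safe} if
$V_a(X_t)<\theta$, and let $U$ be the number of safe steps.

The function $V_a$ is determined by $\sigma$ and the later segments. Given these
and the earlier outputs of segment $a$, the law of $X_t$ is still $\mu_t$. Hence
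the expected number of steps that are safe and not heavy equals
\[
\Ex\sum_x\sum_aW_a(x)\,\mathbf 1\{V_a(x)<\theta\}.
\]
For each $x$, let $a_0$ be the first segment with $V_{a_0}(x)<\theta$. It exists
because $V_J=0$. The inner sum is at most
$W_{a_0}(x)+V_{a_0}(x)\le30S/A+\theta$. Together with Step 1 and the hypothesis on
$T$, this gives
\[
\Ex U\le\frac T6+\frac{30SQ}{A}+Q\theta\le\frac T2 .
\]

\emph{Step 3: the first collision.} Let $\mathcal E_t$ be the event that
$X_1,\dots,X_t$ are distinct. Given $\sigma$ and $X_{<t}$, the first collision
occurs at step $t$ with probability
$\mathbf 1_{\mathcal E_{t-1}}\sum_{t'<t}\mu_t(X_{t'})$. Sum over $t$, use
$\mathcal E_T\subseteq\mathcal E_{t-1}$ and $\mu_t\ge\rho_t$, and keep only the
pairs $t'<t$ from different segments. Writing $a(t')$ for the segment of $t'$, we
get
\[
\gamma\ge\Ex\Big[\mathbf 1_{\mathcal E_T}\sum_{t'}V_{a(t')}(X_{t'})\Big]
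\ge\theta\,\Ex[\mathbf 1_{\mathcal E_T}(T-U)]
\ge\theta T\Big(\frac12-\gamma\Big).
\]
Therefore $\gamma\ge\theta T/(2+2\theta T)$, which is the claim. $\square$

\begin{theorem}\label{attack}
Consider any $(\ell,r,S)$ system, with $S\ge1$, that encrypts $N$ words. Put
$T=\lfloor N/(\ell+1)\rfloor$ and $Q=2^{m+w}$. There is a nonadaptive intruder,
whose work is to sort $T$ blocks, such that
\begin{equation}
\Adv\ge\frac{T^2}{4(T^2+6Q)}\qquad\text{if }T\ge180\,S\,2^{r(\ell+1)},
\end{equation}
and $\Adv\ge1/2$ if $T>Q$.
\end{theorem}

\noindent\emph{Proof.} The intruder submits two independent uniformly random
streams $I^0$ and $I^1$. It cuts the ciphertext after the preamble into blocks
$X_1,\dots,X_T$ of $\ell+1$ words and looks for the lexicographically first pair
$t<t'$ with $X_t=X_{t'}$. It outputs 1 if this pair exists and the words of $I^1$
at the ends of the two blocks differ.

Equal blocks decrypt to equal last words. So the intruder never outputs 1 when
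$I^1$ is encrypted. When $I^0$ is encrypted, $I^1$ is independent of the
ciphertext. The intruder then outputs 1 with probability
$(1-2^{-(w-r)})\gamma\ge\gamma/2$, where $\gamma$ is the probability that two
blocks are equal. If $T>Q$, then $\gamma=1$.

For the other bound, fix the key, the preamble and the state after the preamble,
and regard $I^0$ as part of the transmitter's random bits. The transmitter is then
a machine of the kind in Lemma~\ref{collision}. Given $X_{<t}$, the block $X_t$
determines $\ell+1$ plaintext words through $D_K$. These words are uniform and
independent of $X_{<t}$. We may therefore take $A=2^{(w-r)(\ell+1)}$, so that
$Q/A=2^{r(\ell+1)}$. Apply the lemma and average over what was fixed. $\square$

Spare bits cannot be dispensed with. If $r=0$, then for each reachable context $v$
the map $D_K(v,\cdot)$ is onto, and hence one-to-one. The word $c_n$ is then
determined by $K$, $v$ and $I_n$, so any transmitter can be replaced by one with
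$S=m$. Theorem~\ref{attack} then gives the classical birthday attack, however much
memory the original transmitter had.

\section{Key lifetime}

Let $N^*(S,\varepsilon)$ be the largest $N$ for which some $(\ell,r,S)$ system has
$\Adv\le\varepsilon$ against all intruders. The key may have any length here. In
particular it may be the table of a random function, for which $\Delta_F=0$.

\begin{theorem}\label{main}
Fix $1\le r<w$ and let $\ell\to\infty$. Put
\[
\Lambda=\max\Big\{\frac{m+\log\varepsilon}{2},\
\min\{m,\ (1-R)m+\log S\}\Big\}.
\]
Uniformly for $S\ge m^2$ and $2^{-m}\le\varepsilon\le1/10$,
\begin{equation}
\Lambda-O(\sqrt{m\log m})\le\log N^*(S,\varepsilon)\le\Lambda+O(\log m).
\end{equation}
If $S\le2^{(R-\delta)m}$ for a fixed $\delta>0$, then
$\log N^*=\Lambda+O(\log m)$, with a constant that also depends on $\delta$.

The lower bounds are attained by the cipher of Secs.~I--III. With a short key they
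hold with $\varepsilon+2\Delta_F$ in place of $\varepsilon$. The upper bound needs
only the intruder of Theorem~\ref{attack}.
\end{theorem}

\noindent\emph{Proof.} Suppose $\Adv\le\varepsilon\le1/10$. By
Theorem~\ref{attack}, $T\le Q$. Moreover, either $T<180\,S2^{r(\ell+1)}$ or
$(1-4\varepsilon)T^2\le24\varepsilon Q$, and the latter gives
$T^2\le40\varepsilon Q$. Since $N<(\ell+1)(T+1)$ and $r\ell=(1-R)m$, the upper
bound follows.

For the first term of $\Lambda$, use random spare bits and
$N=\lfloor(\varepsilon2^m)^{1/2}\rfloor$ in Theorem~\ref{secure}. This needs only
$m$ bits of memory.

For the second term, take the layout of Lemma~\ref{layout}, with $b$ chosen below,
and
\[
\beta=\min\{\lfloor\log(S/2m)\rfloor,\ (w-r)j\}.
\]
The fields fit in a frame, so $bh\le m$, and the memory (\ref{memory}) is at most
$S$ for large $m$. Let $N=\min\{2^m,\ \ell(pE-1)\}$. Since $L\ge2m$,
Theorem~\ref{secure} gives $\Adv\le2^{-m}\le\varepsilon$. We have $p\ge2^\beta$,
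\[
\log E\ge(1-R)m-O(b\log m),\qquad (w-r)j\ge Rm-m/b-O(\log m).
\]
Consequently
\begin{equation}
\log N\ge\min\{(1-R)m+\log S,\ m-m/b\}-O(b\log m). \label{lower}
\end{equation}
In general take $b=\lceil(m/\log m)^{1/2}\rceil$. If $S\le2^{(R-\delta)m}$, take
$b=\lceil2/\delta\rceil$. Then the minimum in Eq.~(\ref{lower}) is its first term,
and the loss is $O(\log m)$. Both choices satisfy the conditions of
Lemma~\ref{layout} for large $\ell$. $\square$

Setting $S=2^{\lambda m}$ gives Eq.~(\ref{nu}). At rate $1/2$, where the counter
and CFB both have exponent $1/2$, every $\lambda>0$ gives a larger exponent. At any
rate $R<1$, a memory of $2^{Rm}$ bits raises the exponent to 1, so that a given
lifetime needs only about half the context of CFB. Conversely, for
$\lambda\le R-1/2$ no system has an exponent above the birthday value.

\section{Key and parameters}

As an example take $w=32$, $r=16$ and $\ell=2$, so that $m=64$ and $R=1/2$. A
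simple layout suffices for such wide spare parts. Each word has one constant bit,
one 7-bit field and 8 clock bits. The constant is 0 in the first word of a frame
and 1 in the second, which gives (A). With $j=2$, the field in the last word of a
context gives (B). The clock words are all $E=2^{16}$ words of 16 bits, in
reflected Gray order.

With $\beta=24$ the two tables occupy 28 MiB. We have $L=128$ and
$p=\lfloor2^{31}/6\rfloor$, so Theorem~\ref{secure} allows $N=2^{45}$.

Let $K$ be a 128-bit key, and let $F_K$ be the first 16 bits of AES applied to the
zero-padded lattice state. By Stam's bound \cite{Stam,GGM}, a random permutation of
$n$-bit strings with $t$ output bits removed can be distinguished from a random
function with advantage at most $q/2^{(n+t)/2}$, for $q\le\frac34 2^n$ queries.
Here this is $2^{45-120}=2^{-75}$. Hence
\begin{equation}
\Adv\le2^{-83}+2^{-74}+2\Delta_{\rm AES}\qquad\text{for }N=2^{45},
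\end{equation}
where $\Delta_{\rm AES}$ is the advantage in distinguishing AES from a random
permutation with the same resources. With the same 64-bit context, CFB and the
plain counter both fail after about $2^{32}$ words.

These results have the following limits. The secrecy proof rests on the
pseudorandomness of the output function and uses no chaotic property of the
lattice. It covers chosen plaintext on one stream per key, with the tables kept for
the life of the key. It does not cover chosen ciphertext or the stronger model of
\cite{DM}. The attack assumes a fixed rate and exact decryption from a finite
window without delay, so it is not by itself an attack on the floating-point
system of \cite{WH}. Finally, for memory near or above $2^{Rm}$ we determine the
lifetime only to within a factor $2^{O(\sqrt{m\log m})}$.

\end{document}
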